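\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pspec}{P.Spec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pz}{PZ}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

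\title{Poisson spectra for brackets with Liouvillian Casimirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poisson Dixmier-Moeglin equivalence is proved for every complex affine Poisson domain of dimension $n$ that has $n-2$ functionally independent Liouvillian Casimirs. When the Casimirs are linear combinations of logarithms of rational functions, the Poisson spectrum is shown to be a finite disjoint union of spectra of Poisson central algebras. An explicit bracket on $\C[x_1,x_2,x_3,x_4]$ shows that the equivalence can fail once the Casimirs involve elliptic integrals with variable modulus.
\end{abstract}

\maketitle

In \cite{JO}, Jordan and Oh studied the Poisson brackets
\begin{equation}\label{jac}
\{f,g\}=a\Jac(f,g,f_1,\dots,f_{n-2})
\end{equation}
on $\C[x_1,\dots,x_n]$ for which each $f_i=s_i/t_i$ is a rational function and $a=(t_1\cdots t_{n-2})^2$. They described the Poisson prime ideals by means of Poisson central subalgebras of finitely many localizations \cite[Theorem 2.19]{JO}, and deduced the Poisson Dixmier-Moeglin equivalence \cite[Theorem 3.4]{JO}.

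Bell, Launois, Le\'on S\'anchez and Moosa \cite{BLLM} have since shown that the equivalence holds for all affine Poisson algebras of dimension at most three, and that there are counterexamples in every higher dimension. In arbitrary dimension, it is known when the symplectic leaves are algebraic \cite{LWW}, in the presence of suitable group actions \cite{Good,LWW}, and for cocommutative Poisson-Hopf algebras \cite{LL}. Its differential version holds for compound isotrivial $D$-varieties \cite{BLM}.

Our main result, Theorem~\ref{main}, implies that the equivalence holds for every polynomial bracket \eqref{jac} in which $a$ and the $f_i$ are \emph{Liouvillian}, that is, obtained from rational functions by any finite sequence of algebraic operations, integrations and exponentiations. The leaves may then be transcendental and the Poisson centre of the quotient field may be $\C$. The theorem applies to arbitrary affine Poisson domains, smooth or not, with a full set of Liouvillian Casimirs. In rank two it covers all Poisson prime ideals, and in higher rank it covers those at which the rank does not drop.

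In Section 1, Liouvillian Casimirs are replaced by a triangular system of linear differential equations. In Section 2, this structure is transferred to Poisson prime factors, including those along which the Casimirs are singular. We then extend the description of the Poisson spectrum in \cite{JO} to Casimirs $\sum\lambda_j\log g_j$, with arbitrary $\lambda_j\in\C$ and arbitrary multiplier $a$. By Theorem~\ref{strata}, there are finitely many strata on each of which every Poisson prime ideal is generated by Poisson central elements. These strata are found by induction and are less explicit than those in \cite{JO}.

Section 3 contains the proof of the main result. Its deepest ingredient is a theorem of Loray, Pereira and Touzet \cite{LPT} on connections of rank two. Examples mark the limits of both theorems. The stratification can fail for elementary Casimirs (Example~\ref{nostrata}), and the equivalence can fail, in four variables, for Casimirs that satisfy linear differential equations (Theorem~\ref{elliptic}).

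\section{Poisson brackets}

\begin{defns}
A \emph{differential field} is a field $k\supseteq\C$ with commuting $\C$-derivations $\partial_1,\dots,\partial_n$. A \emph{$1$-form} over $k$ is a row $\alpha\in k^n$. It is \emph{closed} if $\partial_i\alpha_j=\partial_j\alpha_i$ for all $i,j$, and \emph{exact} if it equals $df=(\partial_1f,\dots,\partial_nf)$ for some $f\in k$. It is \emph{logarithmic} if it equals $\sum\lambda_j\,dg_j/g_j$ with $\lambda_j\in\C$ and $g_j\in k^*$.

A \emph{Liouvillian extension} of $k$ is the last term of a finite tower of differential fields $k=k_0\subseteq k_1\subseteq\cdots$ in which $k_j=k_{j-1}(t_j)$, where $t_j$ is algebraic over $k_{j-1}$ or one of $dt_j$, $dt_j/t_j$ is a $1$-form over $k_{j-1}$.

A finitely generated extension $K$ of $\C$ is a differential field with respect to any commuting basis of $\Der(K)$. Its $1$-forms are then the elements of $\Omega_K=\Omega_{K/\C}$, and the choice of basis is immaterial. For $\Delta\subseteq\Der(K)$, we write $K^\Delta$ for the field of elements killed by $\Delta$ and $N(\Delta)\subseteq\Omega_K$ for the annihilator of $\Delta$.
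\end{defns}

\begin{notn}
Throughout, $A$ is an affine Poisson domain over $\C$ of Krull dimension $n$, and $B$ is its quotient field. The \emph{rank} $\rk A$ is the dimension of the $B$-span of the hamiltonians $\{f,-\}$. It is even. The annihilator of the hamiltonians in $\Omega_B$ is denoted $N(A)$.
\end{notn}

\begin{defn}
The bracket on $A$ is \emph{Liouvillian} if $L\,N(A)$ is spanned by exact forms for some Liouvillian extension $L$ of $B$. Equivalently, $L$ contains $n-\rk A$ \emph{Casimirs}, that is, elements killed by all hamiltonians, with linearly independent differentials. The bracket is \emph{logarithmic} if $N(A)$ is spanned by logarithmic forms. Logarithmic brackets are Liouvillian.
\end{defn}

\begin{example}\label{jacex}
Let $A=\C[x_1,\dots,x_n]$ and let $a,f_1,\dots,f_{n-2}$ be elements of a Liouvillian extension of $B$ for which \eqref{jac} is non-zero and maps $A\times A$ into $A$. Complete the $df_i$ to a basis using two of the $dx_j$. The dual derivations commute, and \eqref{jac} is a multiple of the exterior product of two of them, so it satisfies the Jacobi identity. Thus \eqref{jac} is a Liouvillian bracket of rank two. The brackets in \cite{JO} are logarithmic, because $df_i$ is proportional to $df_i/f_i$.
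\end{example}

\begin{example}\label{qmat}
Let $n=4$, $D=x_1x_4-x_2x_3$ and $\lambda\in\C$. Taking $f_1=D$, $f_2=\log x_2-\lambda\log x_3$ and $a=x_2x_3$ gives the logarithmic bracket
\[\begin{aligned}
\{x_1,x_2\}&=\lambda x_1x_2,&\{x_1,x_3\}&=x_1x_3,&\{x_1,x_4\}&=(1+\lambda)x_2x_3,\\
\{x_2,x_3\}&=0,&\{x_2,x_4\}&=\lambda x_2x_4,&\{x_3,x_4\}&=x_3x_4.
\end{aligned}\]
The case $\lambda=1$ is the quantum matrix bracket of \cite[Example 2.5]{JO}.
\end{example}

\begin{example}\label{elem}
Let $\delta=x_1x_2\partial_2+x_3\partial_3$. The bracket $\{f,g\}=\delta(f)\partial_4(g)-\partial_4(f)\delta(g)$ on $\C[x_1,\dots,x_4]$ is Liouvillian, with Casimirs $x_1$ and $\log x_2-x_1\log x_3$.
\end{example}

\begin{defns}
A \emph{differential module} over $k$ is a finite-dimensional vector space $V$ with commuting additive maps $\nabla_1,\dots,\nabla_n$ such that $\nabla_i(fv)=\partial_i(f)v+f\nabla_iv$. In a basis, $\nabla=d+\Theta$ for a matrix $\Theta$ of $1$-forms with $d\Theta+\Theta\wedge\Theta=0$. The module is \emph{triangular} if $\Theta$ is upper triangular in some basis.

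For $\sigma\in V$, let $N(V,\sigma)$ be the span of the entries of $d\sigma+\Theta\sigma$. This space is independent of the basis, and its annihilator is $\{\xi\in k^n:\sum\xi_i\nabla_i\sigma=0\}$. Note that
\[N(V\oplus V',\sigma+\sigma')=N(V,\sigma)+N(V',\sigma').\]
\end{defns}

The first step in the next proof is the triangular case of the classical formal decomposition of a connection.

\begin{lem}\label{poles}
Let $F=k((z))$ be a differential field such that $O=k[[z]]$ and $zO$ are stable under each $\partial_i$. Let $V$ be a triangular module over $F$ and let $\sigma\in V$. Then $N(V,\sigma)=N(V',\sigma')$ for a module $V'$ having a basis in which $\Theta$ is upper triangular and all coefficients of $\Theta$ and $\sigma'$ lie in $O$.
\end{lem}

\begin{proof}
We have $du/u\in O^n$ for all $u\in F^*$. So, for a one-dimensional module with $\nabla e=\alpha e$, the class of $\alpha$ modulo $O^n$ is independent of $e$. Call it the polar part.

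Any extension of one-dimensional modules with different polar parts splits. To see this, tensor with a one-dimensional module to reduce to the case where $\nabla e_1=\alpha e_1$, $\nabla e_2=\beta e_1$ and, say, $\alpha_1\notin O$. The operators $D_i=\partial_i+\alpha_i$ commute and $D_i\beta_j=D_j\beta_i$. As $\alpha_1^{-1}\partial_1$ strictly increases valuations, $D_1=\alpha_1(1+\alpha_1^{-1}\partial_1)$ is bijective on $F$. Let $h=D_1^{-1}\beta_1$. Then $D_1(D_jh-\beta_j)=0$ for all $j$, so $\nabla(e_2-he_1)=0$.

By induction on length, $V$ is therefore a direct sum of triangular modules in each of which all composition factors have the same polar part. We may assume that there is one summand and that $\sigma\neq0$. Passing to the smallest term of a composition series that contains $\sigma$, we may also assume that the image $\bar\sigma$ of $\sigma$ in the top factor is non-zero. Write $\nabla\bar\sigma=\alpha\bar\sigma$. Then $\alpha$ is closed and belongs to $N(V,\sigma)$.

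Let $V_1$ be $V$ with the operators $\nabla_i-\alpha_i$, and let $V_2$ have a basis with $\nabla v_1=0$ and $\nabla v_2=\alpha v_1$. Then
\[N(V,\sigma)=N(V_1,\sigma)+F\alpha=N(V_1\oplus V_2,\sigma+v_2).\]
All composition factors of $V'=V_1\oplus V_2$ have zero polar part, so in a triangular basis $e_1,\dots,e_m$ the diagonal of $\Theta$ has coefficients in $O$. Replacing $e_j$ by $z^{cj-c'}e_j$, with first $c$ and then $c'$ large, deals with the other entries and with $\sigma'$.
\end{proof}

The next result is of the type initiated by Singer \cite{Singer} and extended to higher codimension by Casale \cite{Casale}. For a single first integral, see \cite{ACPW}, where Puiseux expansions are used as below, and \cite{KSS}. We need a version that retains all the first integrals at once.

\begin{thm}\label{triangular}
Let $N$ be a space of $1$-forms over a differential field $k$. Suppose that $LN$ is spanned by exact forms for some Liouvillian extension $L$ of $k$. Then there are a finite extension $k'$ of $k$, a triangular module $V$ over $k'$ and $\sigma\in V$ such that $k'N=N(V,\sigma)$.
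\end{thm}

\begin{proof}
The conclusion holds over $L$, with $\Theta=0$. It suffices to show that it descends from $k(t)$ to $k$ for one step of the tower. This is clear if $t$ is algebraic. Otherwise, put $z=t$ if $dt/t$ is defined over $k$, and $z=1/t$ if $dt$ is. In either case $\partial_iz\in zk[z]$.

Every finite extension of $k(z)$ embeds over $k(z)$ in a field $F=k'((w))$, where $k'/k$ is finite and $w^e=z$. Extend the $\partial_i$ to $k'$ and then continuously to $F$, with $\partial_iw=w\,\partial_iz/(ez)$. Derivations extend uniquely to algebraic extensions, so these commute and the embedding respects them. By hypothesis and Lemma~\ref{poles}, $FN=N(V,\sigma)$, where $\sigma$ lies in the $k'[[w]]$-span $M$ of a triangular basis and $M$ is stable under the $\nabla_i$.

For $b\geq1$, the quotient $M/w^bM$ is a differential module over $k'$. Filtering by powers of $w$ shows that it is triangular. The annihilator of $N(M/w^bM,\sigma+w^bM)$ is
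\[\{\xi\in (k')^n:\textstyle\sum\xi_i\nabla_i\sigma\in w^bM\}.\]
These subspaces decrease with $b$, and their intersection is the annihilator of $k'N$. They are therefore equal to it for large $b$.
\end{proof}

\section{Poisson spectra}

\begin{defns}
We write $\Pspec A$ for the set of Poisson prime ideals of $A$, with the Zariski topology, and $\Pz$ for the Poisson centre. An ideal $P\in\Pspec A$ is \emph{locally closed} if some $h\notin P$ lies in every Poisson prime ideal strictly containing $P$. It is \emph{Poisson primitive} if it is the largest Poisson ideal inside some maximal ideal, and \emph{rational} if the quotient field of $A/P$ has Poisson centre $\C$. Each of these properties implies the next \cite[Proposition 1.2]{Good}. The \emph{Poisson Dixmier-Moeglin equivalence} is the assertion that they coincide. As in \cite{JO}, $P$ is \emph{residually null} if $\rk A/P=0$.
\end{defns}

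\begin{notn}
A \emph{system} $(X,\Delta)$ is an irreducible affine variety $X$ with a finite set $\Delta$ of derivations of $\cO(X)$. It is \emph{rational} if $\C(X)^\Delta=\C$. A closed subset is \emph{invariant} if its ideal is $\Delta$-stable. Minimal primes over $\Delta$-stable ideals are $\Delta$-stable. Each $x\in X$ lies in a smallest invariant closed set $Z(x)$, which is irreducible, and $(Z(x),\Delta)$ is rational. For these facts, see \cite[\S1]{Good}.

The zero set of $P\in\Pspec A$ is regarded as a system by taking the hamiltonians of a finite generating set of $A$. The sets $Z(x)$ are then the zero sets of the Poisson primitive ideals containing $P$. For such a system $(Y,\Delta)$, a theorem of Bonnet \cite[Theorems 1.3 and 1.4]{Bonnet} gives
\begin{equation}\label{bonnet}
\dim Z(y)=\dim Y-\trdeg\C(Y)^\Delta
\end{equation}
for all $y$ outside a countable union of proper closed subsets.

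To \emph{shrink} $X$ is to replace it by a non-empty affine open subset $U$, which replaces $Z(x)$ by $Z(x)\cap U$. Subvarieties are closed and irreducible. A regular $1$-form \emph{vanishes on} a subvariety $Y$ if its image in $\Omega_{\C(Y)}$ is zero. Regular $1$-forms \emph{cut out} $\Delta$ if $X$ is smooth and, at every point, their common kernel is the span of $\Delta$. Any finite spanning set of $N(\Delta)$ cuts out $\Delta$ after shrinking. The Lie derivative along $\delta$ is $L_\delta\omega=d(\omega(\delta))+d\omega(\delta,-)$.
\end{notn}

Part (1) of the next lemma is a familiar Wronskian argument; compare \cite{Pereira} and \cite{BLLM}.

\begin{lem}\label{wronski}
Let $(X,\Delta)$ be a system and let $K=\C(X)$.
\begin{enumerate}
\item Let $v_1,\dots,v_l\in\cO(X)^m$ be linearly independent over $K^\Delta$. After shrinking, their restrictions to every invariant subvariety are linearly independent over $\C$.
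\item Let $k$ be $\C$ or $K^\Delta$, and let $\omega_1,\dots,\omega_l\in\Omega_{K/k}$ be killed by $L_\delta$ for all $\delta\in\Delta$. Then the $K$-linear relations among the $\omega_i$ are spanned by the $K^\Delta$-linear ones.
\item Suppose that $\Delta$ is cut out by forms $\omega_1,\dots,\omega_l$ killed by each $L_\delta$, and let $Y=Z(x)$. For general $y\in Y$, the tangent space $T_yY$ is the common kernel of those $\C$-linear combinations of the $\omega_i$ that vanish on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
A $\Delta$-stable subspace of $K^l$ is spanned by vectors over $K^\Delta$, because $\Delta$ must kill its reduced echelon basis. Applying this to the space of relations proves (2).

For (1), consider the rows $(Dv_{1j},\dots,Dv_{lj})$, where $1\leq j\leq m$ and $D$ is a possibly empty word in $\Delta$. Their annihilator in $K^l$ is $\Delta$-stable and contains no non-zero vector over $K^\Delta$, so it is zero. Hence some $l$ of the rows have non-zero determinant, which we invert. If $\sum c_iv_i$, with $c_i\in\C$, is zero on an invariant subvariety, then so is each $\sum c_iDv_i$. Thus all $c_i=0$.

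For (3), note that $T_yY$ contains the span of $\Delta$, so its annihilator consists of combinations $\sum c_i\omega_i(y)$. By (2), applied to the rational system $(Y,\Delta)$, the vectors $c$ that occur for general $y$ are exactly those for which $\sum c_i\omega_i$ vanishes on $Y$.
\end{proof}

\begin{defn}
A system $(X,\Delta')$ \emph{covers} $(Y,\Delta)$, through a dominant morphism $\pi:X\to Y$, if $\Delta$ and the restriction of $\Delta'$ generate the same $\cO(X)$-submodule of $\Der(\cO(Y),\cO(X))$. Extension and contraction then preserve stable ideals, so
\begin{equation}\label{cover}
Z(\pi(x))=\overline{\pi(Z(x))}\quad\text{for all }x\in X.
\end{equation}
\end{defn}

The Casimirs of $A$ may be singular, or may become dependent, on the zero set of a Poisson prime ideal. We deal with this by passing to truncated arcs, an idea that underlies the higher variational equations of \cite{MRS}. For a related specialization theorem, see \cite{CD}.

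\begin{prop}\label{arcs}
Let $P\in\Pspec A$ satisfy $\rk A/P=\rk A$, and let $(Y,\Delta)$ be the corresponding system.
\begin{enumerate}
\item If the bracket is Liouvillian, then $(Y,\Delta)$ is covered by a system $(X,\Delta')$ such that $N(\Delta')=N(V,\sigma)$ for a triangular module $V$ over $\C(X)$.
\item If the bracket is logarithmic, then $(Y,\Delta)$ is covered by a system $(X,\Delta')$ such that $N(\Delta')$ is spanned by logarithmic forms.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to find a finitely generated field $K\supseteq\C(Y)$ and a subspace $N'\subseteq\Omega_K$, of the required kind, whose annihilator restricts onto the $K$-span of $\Delta$ in $\Der(\C(Y),K)$. We can then take for $\Delta'$ a basis of that annihilator and for $X$ a sufficiently small affine model of $K$. When $P=0$, Theorem~\ref{triangular} gives (1) and (2) is trivial. So assume that $P\neq0$.

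\emph{Step 1: an invariant divisor over $Y$.} Choose a valuation ring of $B$ dominating $A_P$, and let $p$ have least value among a finite set of generators of $P$. The algebra $A[p^{-1}P]$ is $\Delta$-stable, since
\[\delta(q/p)=\delta(q)/p-(q/p)(\delta(p)/p)\qquad(q\in P).\]
By Seidenberg's theorem \cite{Seid}, so is its integral closure $R$. The ideal $pR=PR$ is $\Delta$-stable and lies in the centre of the valuation on $R$. Let $Q$ be a prime minimal over $pR$ inside that centre. Then $Q$ is $\Delta$-stable, has height one and meets $A$ in $P$. Thus $R_Q$ is a discrete valuation ring whose residue field $k$ contains $\C(Y)$ and is finitely generated of transcendence degree $n-1$.

Let $y_1,\dots,y_{n-1}\in R_Q$ lift a transcendence basis of $k$, and let $z$ be a uniformizer. Identify the completion of $R_Q$ with $O=k[[z]]$ in such a way that $y_i\in k$. In case (1), replace $k$ by a finite extension and $z$ by a root, so that $F=k((z))$ contains the finite extension of $B$ given by Theorem~\ref{triangular}. Equip $F$ with $\partial_i=\partial/\partial y_i$, for $i<n$, and $\partial_n=z\,\partial/\partial z$. These restrict to a basis of $\Der(B)$. As $R_Q$ and $QR_Q$ are stable, the coefficient vector of each $\delta\in\Delta$ in this basis lies in $O^n$. We identify $\delta$ with this vector, and write $\bar\delta$ for the derivation it induces on $k$.

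\emph{Step 2: the order of truncation.} The space $F\,N(A)$ is spanned by forms $\alpha_1,\dots,\alpha_m\in O^n$, chosen as follows. In case (1), they are the entries of $d\sigma+\Theta\sigma$, with $\Theta$ and $\sigma$ over $O$ as in Lemma~\ref{poles}. In case (2), they are the given logarithmic forms. Let $M$ be the matrix with these rows.

Let $r=\rk A$. By hypothesis, there are $\delta_1,\dots,\delta_r\in\Delta$ that are linearly independent on $\C(Y)$. Their coefficient vectors are then independent modulo $z$, so they form an $O$-basis of the kernel of $M$ on $O^n$. Fix $b\geq1$ greater than the valuation of every non-zero elementary divisor of $M$.

\emph{Step 3: arcs.} Obtain $K$ from $k$ by adjoining indeterminates $y_{ij}$, for $i<n$ and $1\leq j<b$, and $z_0,\dots,z_{b-1}$. Let $T=K[s]/(s^b)$ and let $\zeta=\sum z_js^j$, a unit of $T$. As $k$ is separable algebraic over $\C(y_1,\dots,y_{n-1})$, there is a unique $\C$-algebra homomorphism $\phi:O\to T$ that induces the inclusion $k\subseteq K$ and satisfies
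\[\phi(y_i)=y_i+\sum_jy_{ij}s^j,\qquad\phi(z)=s\zeta.\]
Let $\xi\in\Der(K)$ act on $T$ through the coefficients, and put
\[v(\xi)=\bigl(\xi\phi(y_1),\dots,\xi\phi(y_{n-1}),\ \xi(\zeta)/\zeta\bigr).\]
Then $v:\Der(K)\to T^n$ is a $K$-linear bijection. We have the chain rule $\xi\phi(f)=\sum_iv_i(\xi)\phi(\partial_if)$, because both sides are derivations in $f$ that kill $z^bO$ and agree on the $y_i$ and $z$. For $\alpha=(a_1,\dots,a_n)\in O^n$, set
\[\phi^*\alpha=\sum_{i<n}\phi(a_i)\,d\phi(y_i)+\phi(a_n)\,d\zeta/\zeta\in T\otimes_K\Omega_K.\]
By the chain rule, $\phi^*$ is compatible with exterior differentiation. Let $N'$ be spanned by the coefficients of $1,s,\dots,s^{b-1}$ in $\phi^*\alpha_1,\dots,\phi^*\alpha_m$.

A derivation $\xi$ annihilates $N'$ if and only if $\phi(M)v(\xi)=0$. Suppose that this holds. The Smith normal form of $M$ and the choice of $b$ show that, modulo $s$, $v(\xi)$ is a $K$-linear combination of $\phi(\delta_1),\dots,\phi(\delta_r)$. The first $n-1$ coordinates of $v(\xi)$ modulo $s$ are the $\xi(y_i)$, so $\xi|_k\in\sum K\bar\delta_j$. Conversely, for $\delta\in\Delta$, the derivation $v^{-1}(\phi(\delta))$ annihilates $N'$ and restricts to $\bar\delta$. Thus the annihilator of $N'$ has the required image.

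\emph{Step 4: the form of $N'$.} In case (1), $T^m$ with $\nabla=d+\phi^*\Theta$ is a differential module over $K$. Filtering by powers of $s$ shows that it is triangular, and $N'=N(T^m,\phi(\sigma))$.

In case (2), let $g=z^eu$ with $u\in O^*$. Then $\phi^*(dg/g)$ is the logarithmic differential of the unit $\zeta^e\phi(u)$. Writing this unit as $c_0\exp(\sum_{j\geq1}c_js^j)$, with $c_j\in K$, we get
\[\phi^*(dg/g)=dc_0/c_0+\sum_{j\geq1}s^j\,dc_j.\]
So $N'$ is spanned by logarithmic forms and exact forms. A non-zero exact form $dc$ can be replaced by $dc/c$.
\end{proof}

\begin{thm}\label{strata}
Suppose that the bracket on $A$ is logarithmic of rank two. There are finitely many Poisson prime ideals $P_i$, elements $h_i\in A\setminus P_i$, and affine Poisson central subalgebras $C_i$ of $A_i=(A/P_i)[h_i^{-1}]$, with the following properties.
\begin{enumerate}
\item For each $P\in\Pspec A$, there is exactly one $i$ with $P_i\subseteq P$ and $h_i\notin P$.
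\item The algebra $A_i$ is smooth over $C_i$, and $Q\mapsto QA_i$ is a homeomorphism from $\Spec C_i$ to $\Pspec A_i$, with inverse given by contraction.
\item With $P$ and $i$ as in (1), $P$ is Poisson primitive if and only if $PA_i\cap C_i$ is a maximal ideal of $C_i$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the following result \cite[Proposition 4]{Ros}. If $k\subseteq K$ are fields of characteristic zero, $c_\nu\in k$ are linearly independent over $\Q$, and $\sum c_\nu\,du_\nu/u_\nu=0$ in $\Omega_{K/k}$, then each $u_\nu$ is algebraic over $k$. Given $g_1,\dots,g_m\in K^*$, write $\omega_a=\sum a_j\,dg_j/g_j$ and, for $a\in\Z^m$, $g^a=\prod g_j^{a_j}$. Expanding the entries of $a$ in a suitable basis of their $\Q$-span, we obtain:
\begin{itemize}
\item[(R)] the space $\{a\in k^m:\omega_a=0\text{ in }\Omega_{K/k}\}$ is spanned by vectors $a\in\Z^m$ for which $g^a$ is algebraic over $k$.
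\end{itemize}

\emph{Step 1.} Let $(X,\Delta')$ be a system such that $N(\Delta')$ is spanned by logarithmic forms in $g_1,\dots,g_m$. Put $K=\C(X)$, $k=K^{\Delta'}$ and
\[\Lambda=\{a\in\C^m:\omega_a\in N(\Delta')\},\qquad\Lambda_0=\C(\Lambda\cap\Z^m).\]
Shrink $X$ so that the $g_j$ are units, the $\omega_a$ with $a\in\Lambda$ cut out $\Delta'$, and the common kernel $\mathcal K$ of the $\omega_a$ with $a\in\Lambda_0$ is a subbundle of the tangent bundle. We show that, after further shrinking, $T_yZ(x)=\mathcal K_y$ for every $x$ and general $y\in Z(x)$.

We first claim that if $a\in k^m$ and $\omega_a\in N(\Delta')$ then $a\in k\Lambda$. In $\Omega_{K/k}$, the form $\omega_a$ and the forms $\omega_\lambda$, $\lambda\in\Lambda$, are closed and annihilate $\Delta'$, so they are killed by each $L_\delta$. By Lemma~\ref{wronski}(2), after subtracting an element of $k\Lambda$ from $a$, we have $\omega_a=0$ in $\Omega_{K/k}$. Elements algebraic over $k$ are killed by $\Delta'$, so the claim follows from (R).

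Consequently the vectors $(\omega_a(\delta))_{\delta\in\Delta'}$, for $a$ in a basis of a complement to $\Lambda$ in $\C^m$, are linearly independent over $k$. Shrink $X$ as in Lemma~\ref{wronski}(1). If $a\in\C^m$ and $\omega_a$ vanishes on $Z(x)$, then so do the functions $\omega_a(\delta)$, whence $a\in\Lambda$. By (R), the space of such $a$ is spanned by integer vectors, so it lies in $\Lambda_0$. It equals $\Lambda_0$, because $g^a$ is constant on $Z(x)$ for $a\in\Lambda\cap\Z^m$. Now apply Lemma~\ref{wronski}(3).

\emph{Step 2.} Let $P\in\Pspec A$ have zero set $Y$. Then $\dim Z(y)$ takes a constant value $e$ on a non-empty open subset of $Y$. This is clear if $P$ is residually null. Otherwise $\rk A/P=2$, and we apply Step 1 to the cover $\pi:X\to Y$ in Proposition~\ref{arcs}(2). Shrink $X$ so that $d\pi$ has constant rank $e$ on $\mathcal K$. By \eqref{cover} and generic smoothness, $\dim Z(y)=e$ for all $y\in\pi(X)$, and $\pi(X)$ contains a non-empty open set.

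\emph{Step 3.} Let $C$ be an affine algebra with quotient field $\Pz(\C(Y))$, a field that is algebraically closed in $\C(Y)$. After inverting an element $h$ of $A/P$ and an element of $C$, we obtain a smooth surjective morphism $\rho$, with irreducible fibres, from $U=\{y\in Y:h(y)\neq0\}$ to the variety of $C$. We can also arrange that $\dim Z(y)=e$ on $U$ and that $h$ is divisible by any prescribed non-zero element of $A/P$.

The fibres of $\rho$ are invariant, and by \eqref{bonnet} they have dimension $e$. So they are exactly the sets $Z(y)\cap U$, $y\in U$. As $\rho$ is open and surjective, the invariant closed subsets of $U$ are exactly the inverse images of closed sets. Since $\rho$ is smooth, radical ideals extend to radical ideals. Thus extension and contraction are inverse order isomorphisms between the radical ideals of $C$ and the radical Poisson ideals of $\cO(U)$. This gives (2) for $\cO(U)$. Maximal ideals of $C$ correspond to the sets $Z(y)$. Conversely, a Poisson primitive ideal is rational, so it contracts to a maximal ideal of $C$. This gives (3).

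\emph{Step 4.} Let $I\neq A$ be a radical Poisson ideal and let $P$ be a minimal prime over $I$. Apply Step 3 to $P$, choosing $h\in A\setminus P$ inside all the other minimal primes over $I$. A Poisson prime containing $I$ either contains $P$ but not $h$, or contains the radical Poisson ideal generated by $I$ and $h$. Noetherian induction now gives (1).
\end{proof}

\begin{example}
In Example~\ref{qmat}, let $\lambda\notin\Q$. On the set $x_2x_3\neq0$, the hamiltonians are cut out by $dD$ and $df_2$, and $D$ is constant on each $Z(x)$. If $df_2$ vanished on $Z(x)$, then $x_3$ would be constant there by (R). The brackets $\{x_1,x_3\}$ and $\{x_1,x_4\}$ would then force $x_1=0$ and $x_2x_3=0$. By Lemma~\ref{wronski}(3), the $Z(x)$ are therefore the fibres of $D$. So the Poisson prime ideals not containing $x_2x_3$ are $0$ and the ideals $(D-c)A$, $c\in\C$. The latter are Poisson primitive of height one, whereas the Poisson primitive ideals for the brackets in \cite{JO} have height $n-2$ or $n$.
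\end{example}

\begin{example}\label{nostrata}
Theorem~\ref{strata} fails for the Liouvillian bracket in Example~\ref{elem}, which is adapted from the final example in \cite{Bonnet}. The height one ideals $(x_1-c)A$, $c\notin\Q$, are Poisson primitive. So are the height two ideals $(x_1-p)A+(x_2-x_3^p)A$, $p=1,2,\dots$. Each family has zero intersection, so both would meet the stratum containing $0$. But, by (2) and (3), all Poisson primitive ideals in one stratum have the same height.
\end{example}

\section{Poisson primitive spectra}

\begin{notn}
Let $(X,\Delta)$ be a system, let $K=\C(X)$ and let $\Kb$ be its algebraic closure. A finite-dimensional $\C$-subspace $E$ of $\Omega_K$ \emph{survives} if, after shrinking, no non-zero element of $E$ vanishes on an invariant subvariety. For a closed $1$-form $\eta$, put $d_\eta f=df+f\eta$ on functions and $d_\eta\omega=d\omega+\eta\wedge\omega$ on $1$-forms.
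\end{notn}

\begin{lem}\label{closed}
If $(X,\Delta)$ is rational, then every finite-dimensional space $E$ of closed $1$-forms survives.
\end{lem}

\begin{proof}
We may assume that $X$ is smooth and that $E$ consists of regular forms. Take a smooth projective compactification of $X$ with normal crossing boundary. Let $\mathcal H$ be its space of regular $1$-forms, and let $\mathcal L\supseteq\mathcal H$ be the finite-dimensional space of $1$-forms with at worst logarithmic poles along the boundary. Both spaces are functorial for morphisms of smooth varieties, the forms in $\mathcal L$ are closed, and
\begin{equation}\label{hodge}
H^1(X,\C)=\mathcal L\oplus\overline{\mathcal H}
\end{equation}
by \cite[\S3.2]{Deligne}. There is also a morphism $\psi$ from $X$ to a semi-abelian variety $G$, the quasi-Albanese map, such that $\psi^*$ identifies the invariant $1$-forms on $G$ with $\mathcal L$ \cite{Iitaka}.

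Apply Lemma~\ref{wronski}(1) to a basis of the space of vectors $(\alpha(\delta))_{\delta\in\Delta}$, $\alpha\in E+\mathcal L$. This gives a non-empty affine open set $U$ such that, for each invariant subvariety $Y$ of $U$,
\begin{equation}\label{star}
\text{if $\alpha\in E+\mathcal L$ vanishes on $Y$ then $\alpha\in N(\Delta)$.}
\end{equation}

Fix such a $Y$, and let $H$ be the closed connected subgroup of $G$ generated by $\psi(Y)-\psi(Y)$. For large $j$, the alternating sum map $Y^{2j}\to H$ is surjective. Invariant forms are additive under pull-back, so an invariant form vanishes on $H$ if and only if its pull-back vanishes on $Y$. Thus the elements of $\mathcal L$ that vanish on $Y$ are the pull-backs of the invariant forms on $G/H$. By \eqref{star}, the differential of $X\to G/H$ kills $\Delta$. As the system is rational, this map is constant. Hence no non-zero element of $\mathcal L$ vanishes on $Y$.

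Now let $\omega\in E$ vanish on $Y$, and write its class as $\alpha+\bar\beta$ according to \eqref{hodge}. The same decomposition for the smooth locus of $Y$ shows that $\alpha$ and $\beta$ vanish on $Y$, so $\alpha=\beta=0$. By the algebraic de Rham theorem \cite{Groth}, $\omega=df$ with $f\in\cO(X)$. By \eqref{star}, $f\in K^\Delta=\C$, and so $\omega=0$.
\end{proof}

To treat $d_\eta$-closed forms we need the following part of \cite[Theorem E]{LPT}. Two flat meromorphic connections are called \emph{equivalent} here if they differ by a birational gauge transformation and a tensor product with a flat meromorphic connection of rank one.

\begin{thm}[Loray, Pereira and Touzet]\label{lpt}
A flat meromorphic $\mathfrak{sl}_2$-connection on a complex projective manifold has at least one of the following properties.
\begin{enumerate}
\item Its pull-back by some generically finite morphism is equivalent to a connection whose matrix is diagonal or strictly upper triangular.
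\item It is equivalent to the pull-back, by a rational map, of a meromorphic connection on a curve.
\item Its monodromy is Zariski dense in $\mathrm{SL}_2(\C)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{curve}
Let $\eta\in\Omega_K$ be closed and not of the form $du/u$ with $u\in\Kb^*$. Let $E\subseteq\Omega_K$ be a space of $d_\eta$-closed forms with $E\not\subseteq d_\eta\Kb$. Then there are an algebraically closed subfield $k\subseteq\Kb$, of transcendence degree one over $\C$, and $u\in\Kb^*$ such that
\[\eta_0:=\eta-du/u\in\Omega_k\quad\text{and}\quad E\subseteq u^{-1}\Omega_k+d_\eta\Kb.\]
\end{lem}

\begin{proof}
Let $\omega\in E\setminus d_\eta\Kb$, and let $V$ be the module over $\Kb$ with $\nabla e_1=\eta e_1$ and $\nabla e_2=\omega e_1$. By our hypotheses, $V$ does not split and its two composition factors are not isomorphic. In particular, $\Kb e_1$ is its only one-dimensional submodule.

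Apply Theorem~\ref{lpt} to $\nabla-\eta/2$ on a smooth projective model of $K$. The properties just noted exclude (1), and (3) is excluded because the monodromy is triangular. So (2) holds, and the map to the curve is not constant, since $V$ does not split. Let $k$ be the algebraic closure in $\Kb$ of the function field of the curve. Up to a one-dimensional tensor factor, $V$ is $\Kb\otimes_kV_0$ for a module $V_0$ over $k$.

In a basis of $V_0$, the slope $c$ of the one-dimensional submodule is infinite or satisfies a Riccati equation over $k$. In the latter case $dc\in\Kb\,\Omega_k$, so $c\in k$. The submodule is therefore defined over $k$. Tensoring $V_0$ with the dual of the quotient, we may assume that $V=\Kb\otimes_kV_0$, where $V_0$ has a basis with $\nabla e_1'=\eta_0e_1'$ and $\nabla e_2'=\omega_0e_1'$. After multiplying $e_2'$ by a constant, we have $e_1=ue_1'$ and $e_2=e_2'+he_1$ for some $u,h\in\Kb$. Thus
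\[\eta=\eta_0+du/u,\qquad\omega=u^{-1}\omega_0+d_\eta h.\]

It remains to check that $u^{-1}\Omega_k$ is independent of $\omega$. Let $k_1,u_1,\eta_1$ arise from another choice and put $v=u_1/u$, so that $\eta_0-\eta_1=dv/v$. Suppose that $k_1\neq k$. On a model of a finite extension of $K$, we may assume that $v$ is a unit and that $\eta_0$ and $\eta_1$ come from regular forms on curves $S$ and $S_1$, the map to $S\times S_1$ being dominant. Choose a curve $\Gamma$ that dominates $S$ and lies in a fibre over $S_1$. On $\Gamma$ we have $\eta_0=dv/v$. As $\C(\Gamma)$ embeds in $k$ over $\C(S)$, this contradicts the hypothesis on $\eta$. So $k_1=k$. Then $dv/v\in\Omega_k$, whence $v\in k$, as required.
\end{proof}

\begin{lem}\label{twisted}
Let $(X,\Delta)$ be rational and let $\eta\in N(\Delta)$ be closed. Every finite-dimensional space $E\subseteq N(\Delta)$ of $d_\eta$-closed forms survives.
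\end{lem}

\begin{proof}
We may replace $X$ by an irreducible affine variety that is \'etale over it. Indeed, $\Delta$ lifts, the image is open, and the components of the inverse image of an invariant subvariety are invariant. Moreover $\Kb^\Delta=\C$, since $\Delta$ kills the coefficients of the minimal polynomial over $K$ of any element of $\Kb^\Delta$. Thus any finitely many elements of $\Kb$ may be taken to be regular on $X$.

If $\eta=du/u$ with $u\in\Kb^*$, then $uE$ consists of closed forms and Lemma~\ref{closed} applies. Otherwise $\eta\neq0$, and by the same lemma we may assume that $\eta$ vanishes on no invariant subvariety.

We claim that, for suitable $X$, any $\omega\in E$ that vanishes on an invariant subvariety $Y$ belongs to $d_\eta\Kb$. We may suppose that Lemma~\ref{curve} applies. Note that $d_\eta f=u^{-1}d_{\eta_0}(uf)$. Using a basis of $E$, arrange that $u$ is a unit, that $X$ maps dominantly to a smooth affine curve $S$ with $\C(S)\subseteq k$, and that every $\omega\in E$ can be written as
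\[\omega=u^{-1}(\omega_0+d_{\eta_0}h),\]
with $h\in\cO(X)$ and with $\eta_0,\omega_0$ regular on $S$. Choose a non-constant $t\in\cO(S)$. By rationality, $\delta(t)\neq0$ for some $\delta\in\Delta$. After inverting $\delta(t)$, every invariant subvariety dominates $S$.

If $\omega$ vanishes on $Y$, then $dh=-\omega_0-h\eta_0$ on $Y$, so $h|_Y$ is algebraic over $\C(S)$. Its image $h_0$ under a $\C(S)$-embedding in $k$ satisfies $\omega_0=-d_{\eta_0}h_0$. Hence $\omega=d_\eta((h-h_0)/u)$, which proves the claim.

Finally, write such an $\omega$ as $df+f\eta$ with $f\in\Kb$. Both $\omega$ and $\eta$ annihilate $\Delta$, so $f\in\Kb^\Delta=\C$ and $\omega=f\eta$. As $\eta$ does not vanish on $Y$, we get $\omega=0$.
\end{proof}

\begin{prop}\label{solvable}
Let $(X,\Delta)$ be rational. Suppose that $\Delta$ is cut out by the components of a $1$-form $\theta$, with values in a finite-dimensional solvable complex Lie algebra, such that $d\theta(\xi,\xi')=-[\theta(\xi),\theta(\xi')]$. Then, after shrinking, $Z(x)=X$ for all $x\in X$.
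\end{prop}

\begin{proof}
The hypotheses give $L_\delta\theta=0$ for $\delta\in\Delta$. For $Y=X$ or $Y=Z(x)$, let $\fs(Y)$ be the common kernel of the linear forms $\ell$ such that $\ell\circ\theta$ vanishes on $Y$. By Lemma~\ref{wronski}(2), $\theta(T_yY)=\fs(Y)$ for general $y\in Y$. If $\ell\circ\theta$ vanishes on $Y$ then so does $\ell\circ d\theta$. Hence $\fs(Y)$ is a subalgebra.

Let $\fg=\fs(X)$, so that $\theta$ takes values in $\fg$ and $\ell\circ\theta\neq0$ for $0\neq\ell\in\fg^*$. By Lie's theorem, $\fg$ has a complete flag of ideals $\fg_j$. Let $\chi_j$ be the character by which $\fg$ acts on $\fg_j/\fg_{j-1}$. The form $\eta_j=\chi_j\circ\theta$ is closed. Let $E_j$ be the space of $d_{\eta_j}$-closed forms $\ell\circ\theta$ with $\ell\in\fg^*$. By Lemma~\ref{twisted}, we can shrink $X$ so that no non-zero element of any $E_j$ vanishes on an invariant subvariety.

Let $Y=Z(x)$ and suppose that $\fs(Y)\neq\fg$. Let $j$ be least with $\fs(Y)+\fg_j=\fg$. Then $\mathfrak m=\fs(Y)+\fg_{j-1}$ is a subalgebra of codimension one. Choose $\ell\in\fg^*$ with kernel $\mathfrak m$ and $e\in\fg_j$ with $\ell(e)=1$. The identity
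\[\ell([v,w])=\chi_j(v)\ell(w)-\chi_j(w)\ell(v)\]
holds when $v,w\in\mathfrak m$, and when $v\in\mathfrak m$ and $w=e$. Both sides are bilinear and alternating, so it holds on $\fg$. It says that $d(\ell\circ\theta)=-\eta_j\wedge(\ell\circ\theta)$. Thus $\ell\circ\theta$ is a non-zero element of $E_j$ that vanishes on $Y$, a contradiction. Hence $\fs(Y)=\fg$, and $Y=X$ by Lemma~\ref{wronski}(3).
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $A$ be a complex affine Poisson domain with a Liouvillian bracket, and let $P$ be a Poisson prime ideal with $\rk A/P=\rk A$. Then
\[P\text{ is locally closed}\iff P\text{ is Poisson primitive}\iff P\text{ is rational}.\]
If $\rk A\leq2$, then $A$ satisfies the Poisson Dixmier-Moeglin equivalence.
\end{thm}

\begin{proof}
Let $P$ be rational, with system $(Y,\Delta)$. We must show that $P$ is locally closed. Take the cover $(X,\Delta')$ in Proposition~\ref{arcs}(1). After shrinking, $\Delta'$ is cut out by the entries of $d\sigma+\Theta\sigma$, where $\sigma$ and $\Theta$ are regular and $\Theta$ is upper triangular. Let $G$ be the group of invertible upper triangular matrices of the same size as $\Theta$. On $X\times G$, with $g$ the coordinate on $G$, put
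\[\theta=g^{-1}dg+g^{-1}\Theta g,\qquad\tau=g^{-1}\sigma.\]
The form $\theta$ takes values in the solvable Lie algebra of $G$, and
\begin{equation}\label{gauge}
d\theta+\theta\wedge\theta=0,\qquad d\tau+\theta\tau=g^{-1}(d\sigma+\Theta\sigma).
\end{equation}
Extend each $\delta\in\Delta'$ to $X\times G$ by $\delta(g)=-\Theta(\delta)g$, and call the resulting set $\Delta''$. Then $\theta(\delta)=0$ and $\delta(\tau)=0$ for $\delta\in\Delta''$, and $(X\times G,\Delta'')$ covers $(Y,\Delta)$.

By \eqref{bonnet}, some $p\in X\times G$ has an image $y\in Y$ with $Z(y)=Y$. Let $W$ be a non-empty smooth affine open subset of $Z(p)$. The system $(W,\Delta'')$ is rational, so $\tau$ is constant on $W$. By \eqref{cover}, $W$ dominates $Y$, so $(W,\Delta'')$ covers $(Y,\Delta)$.

Let $\xi$ be a tangent vector to $W$ with $\theta(\xi)=0$. By \eqref{gauge}, its projection to $X$ is killed by $d\sigma+\Theta\sigma$, and so lies in the span of $\Delta'$. The projection is injective on the kernel of $\theta$, so $\xi$ lies in the span of $\Delta''$. Thus $\theta$ cuts out $\Delta''$ on $W$.

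By Proposition~\ref{solvable}, after shrinking, $Z(w)=W$ for all $w\in W$. The image of $W$ contains a set $\{y\in Y:h(y)\neq0\}$ with $h\in A\setminus P$, and $Z(y)=Y$ on this set by \eqref{cover}. So $h$ vanishes on every proper invariant subvariety of $Y$. In other words, $h$ lies in every Poisson prime ideal strictly containing $P$.

If $\rk A\leq2$, any remaining Poisson prime ideal is residually null. Such an ideal is rational only if it is maximal, and it is then locally closed.
\end{proof}

\begin{cor}
Every Poisson bracket \eqref{jac} on $\C[x_1,\dots,x_n]$, with $a,f_1,\dots,f_{n-2}$ in a Liouvillian extension of $\C(x_1,\dots,x_n)$, satisfies the Poisson Dixmier-Moeglin equivalence.
\end{cor}

\begin{proof}
Combine Example~\ref{jacex} with Theorem~\ref{main}.
\end{proof}

We end with a polynomial bracket for which the equivalence fails. The reason for the failure, the density of the torsion sections of a non-constant elliptic family, is the one found in \cite{BLLM} using Manin kernels. The formulas below realize it in a polynomial algebra of the least possible dimension. They come from the first Rankin-Cohen bracket of modular forms, with $x_1$ playing the role of Hecke's Eisenstein series of weight one.

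\begin{thm}\label{elliptic}
Let $\epsilon$ and $\delta$ be the derivations of $A=\C[x_1,x_2,x_3,x_4]$ such that $\epsilon(x_j)=jx_j$ and
\[\begin{aligned}
\delta(x_1)&=-x_3-2x_1x_2,&\delta(x_2)&=2x_1x_3+4x_2^2-\tfrac23x_4,\\
\delta(x_3)&=6x_2x_3+x_1(12x_2^2-x_4),&\delta(x_4)&=12(4x_2^3-x_2x_4-x_3^2).
\end{aligned}\]
Then $\{f,g\}=\epsilon(f)\delta(g)-\delta(f)\epsilon(g)$ is a Poisson bracket of rank two for which $0$ is rational but not locally closed.
\end{thm}

\begin{proof}
The Jacobi identity holds because $[\epsilon,\delta]=2\delta$. Let $\mathcal M$ be the connected manifold of pairs $(\omega_1,\omega_2)$ with $\operatorname{Im}(\omega_2/\omega_1)>0$. Let $\wp$, $\zeta$, $g_2$, $g_3$ be the Weierstrass functions and invariants of the lattice $\Z\omega_1+\Z\omega_2$, and let $\eta_j=\zeta(z+\omega_j)-\zeta(z)$. Define a meromorphic map on $\C^2\times\mathcal M$ by
\[\Psi(r,s,\omega_1,\omega_2)=\bigl(\zeta(z)-r\eta_1-s\eta_2,\ \wp(z),\ \wp'(z),\ g_2\bigr),\qquad z=r\omega_1+s\omega_2.\]
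By the uniformization of elliptic curves and Legendre's relation $\eta_1\omega_2-\eta_2\omega_1=2\pi i$, its image contains the dense open set where $x_4^3\neq27(4x_2^3-x_2x_4-x_3^2)^2$.

For $\mathcal D=12g_3\,\partial/\partial g_2+\frac23g_2^2\,\partial/\partial g_3$, with $z$ held fixed, the classical formulas of \cite{FS} are
\[\mathcal D\wp=2\zeta\wp'+4\wp^2-\tfrac23g_2,\qquad\mathcal D\zeta=-2\zeta\wp-\wp'+\tfrac16g_2z,\]
\[\mathcal D\omega_j=-2\eta_j,\qquad\mathcal D\eta_j=\tfrac16g_2\omega_j.\]
Holding $r$ and $s$ fixed instead adds $-2(r\eta_1+s\eta_2)\,\partial/\partial z$ to $\mathcal D$. Using $\wp''=6\wp^2-g_2/2$, it follows that $\Psi$ carries $-2\sum\eta_j\,\partial/\partial\omega_j$ to $\delta$. By homogeneity, it carries $-\sum\omega_j\,\partial/\partial\omega_j$ to $\epsilon$. By Legendre's relation, these two vector fields span the tangent spaces of $\mathcal M$.

Let $f\in\Pz(B)$. Then $\epsilon(f)=\delta(f)=0$, so $f\circ\Psi$ is a meromorphic function $\varphi(r,s)$ on $\C^2$. Translating $z$ by $\omega_2$, and replacing $\omega_1$ by $\omega_1+\omega_2$, shows that
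\[\varphi(r,s+1)=\varphi(r,s)=\varphi(r,s+r).\]
Thus $\varphi(r,-)$ is constant for every real irrational $r$ for which it is defined. Hence $\partial\varphi/\partial s=0$, and symmetrically $\partial\varphi/\partial r=0$. So $f\in\C$ and $0$ is rational.

For $(r,s)\in\Q^2\setminus\Z^2$, let $P_{r,s}$ be the kernel of the homomorphism $f\mapsto f\circ\Psi(r,s,-)$ from $A$ to the domain of holomorphic functions on $\mathcal M$. It is prime and stable under $\epsilon$ and $\delta$, so it is Poisson. The values of $\wp$ and $\wp'$ at a torsion point are algebraic over $\C(g_2,g_3)$. So the images of $x_2,x_3,x_4$ are algebraically dependent, and $P_{r,s}\neq0$. If $f$ lies in every $P_{r,s}$ then, by continuity, $f\circ\Psi$ vanishes whenever $(r,s)\in\mathbb R^2\setminus\Z^2$. It therefore vanishes identically, and $f=0$. Thus $0$ is not locally closed.
\end{proof}

\begin{rem}
The multivalued functions $r$ and $s$ are independent Casimirs, so this bracket has the form \eqref{jac} with $f_1=r$ and $f_2=s$. By Legendre's relation, they are polynomials in $x_1$ and the elliptic integrals $\omega_j$, $\eta_j$, $z$ and $\zeta(z)$, which satisfy linear (Picard-Fuchs) differential equations over $B$. So Theorem~\ref{main} becomes false if Liouvillian functions are replaced by solutions of arbitrary linear differential systems.
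\end{rem}

\begin{thebibliography}{99}

\bibitem{ACPW} W. Aziz, C. Christopher, C. Pantazi and S. Walcher, \emph{Liouvillian integrability of vector fields in higher dimensions}, arXiv:2512.15522 (2025).

\bibitem{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez and R. Moosa, \emph{Poisson algebras via model theory and differential-algebraic geometry}, J. Eur. Math. Soc. \textbf{19} (2017), 2019--2049.

\bibitem{BLM} J. Bell, O. Le\'on S\'anchez and R. Moosa, \emph{$D$-groups and the Dixmier-Moeglin equivalence}, Algebra Number Theory \textbf{12} (2018), 343--378.

\bibitem{Bonnet} P. Bonnet, \emph{Minimal invariant varieties and first integrals for algebraic foliations}, Bull. Braz. Math. Soc. \textbf{37} (2006), 1--17; numbering as in arXiv:math/0602274.

\bibitem{Casale} G. Casale, \emph{Liouvillian first integrals of differential equations}, Banach Center Publ. \textbf{94} (2011), 153--161.

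\bibitem{CD} G. Casale and D. Davy, \emph{Specialisation of the Galois groupoid of a vector field}, arXiv:2004.09122 (2020).

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{FS} G. Frobenius and L. Stickelberger, \emph{Ueber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten}, J. Reine Angew. Math. \textbf{92} (1882), 311--327.

\bibitem{Good} K. R. Goodearl, \emph{A Dixmier-Moeglin equivalence for Poisson algebras with torus actions}, Contemp. Math. \textbf{419} (2006), 131--154.

\bibitem{Groth} A. Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{29} (1966), 95--103.

\bibitem{Iitaka} S. Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 525--544.

\bibitem{JO} D. A. Jordan and S.-Q. Oh, \emph{Poisson spectra in polynomial algebras}, J. Algebra \textbf{400} (2014), 56--71; numbering as in arXiv:1212.5158v1.

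\bibitem{KSS} P. Kumbhakar, C. Sahu and V. R. Srinivasan, \emph{Liouvillian first integrals of differential equations: A Galoisian approach}, arXiv:2610.08623 (2026).

\bibitem{LL} S. Launois and O. Le\'on S\'anchez, \emph{On the Dixmier-Moeglin equivalence for Poisson-Hopf algebras}, Adv. Math. \textbf{346} (2019), 48--69.

\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, \emph{Representations of quasi-projective groups, flat connections and transversely projective foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016), 263--308; arXiv:1402.1382.

\bibitem{LWW} J. Luo, X. Wang and Q. Wu, \emph{Poisson Dixmier-Moeglin equivalence from a topological point of view}, Israel J. Math. \textbf{243} (2021), 103--139.

\bibitem{MRS} J. J. Morales-Ruiz, J.-P. Ramis and C. Sim\'o, \emph{Integrability of Hamiltonian systems and differential Galois groups of higher variational equations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 845--884.

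\bibitem{Pereira} J. V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.

\bibitem{Ros} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

\bibitem{Seid} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{Singer} M. F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. \textbf{333} (1992), 673--688.

\end{thebibliography}

\end{document}
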